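\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\Fs}{\mathtt{F}_\sigma}
\newcommand{\nonQN}{\mathtt{non}(\I\text{\rm QN-space})}
\newcommand{\nonwQN}{\mathtt{non}(\I\text{\rm wQN-space})}

\title{Ideal weak QN-spaces via compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of two theorems of Kwela on $\I$wQN-spaces.

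The first says that $\bb\leq\nonQN\leq\nonwQN=\kappa(\I)\leq\dd$ for weak P-ideals $\I$, where $\kappa(\I)$ is a combinatorial invariant, and that the three middle cardinals equal $\bb$ when $\I$ is Kat\v{e}tov below an $\Fs$ ideal. We replace Mazur's representation theorem and the submeasure estimates of the original proof by the observation that a certain subset of $\omega^\omega$ is $\sigma$-compact.

The second says that if $\bb<\bb_\J$ for some ideal $\J$, then $\I$wQN-spaces differ from wQN-spaces for some weak P-ideal $\I$. We keep Kwela's ideal and dispense with both recursive constructions in his proof.
\end{abstract}

\maketitle

\section{Preliminaries}

This Section fixes the notation and compares our arguments with earlier ones. Section~2 contains the proof of the main theorem of \cite{Kwela} (Theorem~2.7 there, Theorem~\ref{main} here). In Section~3 we treat its companion \cite[Theorem~2.11]{Kwela}, which separates $\I$wQN-spaces from wQN-spaces, and the consequence for the ideal Scheepers Conjecture. The proofs of these results use only the definitions and elementary topology.

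\subsection{Ideals}

All ideals are proper ideals on $\omega$ containing the ideal $\Fin$ of finite sets. The dual filter of $\I$ is $\I^*=\{\omega\setminus A:\ A\in\I\}$. Topological terms applied to subsets of $\mathcal P(\omega)$ refer to the Cantor space $2^\omega$. We write $\I\leq_K\J$ (the \emph{Kat\v{e}tov order}) if some $f\colon\omega\to\omega$ satisfies $f^{-1}[A]\in\J$ for all $A\in\I$.

A partition of $\omega$ into members of $\I$, possibly with empty pieces, is the sequence of fibres of a function from
$$\D_\I=\{h\in\omega^\omega:\ h^{-1}[\{n\}]\in\I\text{ for all }n\}.$$
This notation is taken from \cite{FK}. The ideal $\I$ is a \emph{weak P-ideal} if every $h\in\D_\I$ is finite-to-one on some set $C\notin\I$.

\subsection{$\I$QN-spaces and $\I$wQN-spaces}

A sequence $(f_k)$ of real functions on a set $X$ \emph{$\I$QN-converges} to $0$ if there are reals $\eps_k>0$ such that
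$$\{k:\ \eps_k\geq\delta\}\in\I\quad\text{and}\quad\{k:\ |f_k(x)|\geq\eps_k\}\in\I$$
for all $\delta>0$ and $x\in X$. A space $X$ is an \emph{$\I$QN-space} if each sequence of continuous real functions on $X$ with pointwise limit $0$ is $\I$QN-convergent to $0$. It is an \emph{$\I$wQN-space} if each such sequence $(f_m)$ has a subsequence $(f_{e(k)})$, with $e$ strictly increasing, that $\I$QN-converges to $0$.

These notions are due to Das and Chandra \cite{DC}. For $\I=\Fin$ they give the QN-spaces and wQN-spaces of Bukovsk\'y, Rec\l aw and Repick\'y \cite{BRR}. \v{S}upina \cite{Supina} showed that all spaces are $\I$QN-spaces exactly when $\I$ fails to be a weak P-ideal, which explains the role of weak P-ideals below.

\subsection{Cardinal invariants}

For $g,G\in\omega^\omega$ let $g\leq_\J G$ mean that $\{n:\ g(n)>G(n)\}\in\J$, and let $\bb_\J$ be the least size of a $\leq_\J$-unbounded subset of $\omega^\omega$. We write $\leq^*$ for $\leq_\Fin$, and the words \emph{bounded} and \emph{dominating} refer to this relation. Thus $\bb=\bb_\Fin$, while $\dd$ is the least size of a dominating family. By taking running maxima one obtains an unbounded family of size $\bb$ consisting of non-decreasing functions.

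The least size of a perfectly normal space that is not an $\I$QN-space is denoted by $\nonQN$, and $\nonwQN$ is defined likewise. A minimum over the empty class is regarded as larger than every cardinal.

\subsection{Earlier proofs}

Kwela's proof of Theorem~\ref{main} quotes two results. The lower bound $\bb$ comes from \cite{BRR}. For the upper bound $\bb$ he represents an $\Fs$ ideal by a lower semicontinuous submeasure, using Mazur's theorem \cite{Mazur}, and then estimates the submeasure of an exceptional set. Repick\'y later gave further combinatorial characterizations \cite{Rep1} and extended this bound to the ideals he calls capacitous \cite{Rep2}. (We know these two papers only from their abstracts and from \cite{FK}, so we cannot compare with them line by line.) Filip\'ow and Kwela \cite{FK} showed that the smaller invariant $\nonQN$ equals $\bb$ for coanalytic weak P-ideals, by way of $\omega$-diagonalizability and a game of Laflamme.

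Our proofs differ from those of \cite{Kwela} in two respects.
\begin{itemize}
\item We allow a modulus of convergence to take the value $\infty$. The non-decreasing moduli then form a compact space, and the upper bound $\bb$ comes down to the boundedness of $\sigma$-compact subsets of $\omega^\omega$ (Lemma~\ref{b-lem}). No submeasure or other representation of the ideal is needed.
\item Both lower bounds, $\bb$ and $\bb_\J$, are obtained from the inequality $G\circ h\leq e$, solved once for $h$ and once for $e$. In particular, any sufficiently fast subsequence can replace the one built recursively in \cite[Lemma~2.13]{Kwela}. The other recursion of that lemma, which verifies the weak P-property, gives way to an independent choice of one point in each column.
\end{itemize}

Several ingredients are borrowed. Proposition~\ref{char} and Lemma~\ref{d-lem} are condensed forms of Kwela's arguments, the former going back to Filip\'ow and Staniszewski \cite{FS}. The ideal of Section~3 and the pull-back along a Kat\v{e}tov map also come from \cite{Kwela}, and our proof of the lower bound $\bb$ is the classical one in new notation. Compactifying monotone functions by the value $\infty$ is a familiar device in the study of the Hurewicz property (see e.g.\ \cite{BS}), and the boundedness of $\sigma$-compact sets is classical. The hypothesis of Lemma~\ref{b-lem} was studied in \cite{DSR} and \cite{LR}.

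\section{Uniformity of ideal QN-spaces and ideal wQN-spaces}

\begin{df}[{\cite[Definition 2.1]{Kwela}}]
\label{kappa}
The cardinal $\kappa(\I)$ is the least size of a family $\mathcal A\subseteq\Fin^\omega$ with the following property. Whenever $e$ is the increasing enumeration of an infinite set $B\subseteq\omega$ and $(B_n)$ is a partition of $B$ with all $e^{-1}[B_n]$ in $\I$, some $(A_n)\in\mathcal A$ satisfies $e^{-1}\left[\bigcup_n (A_n\cap B_n)\right]\notin\I$.
\end{df}

An \emph{$\I$-pair} is a pair $(e,h)$, where $e\in\omega^\omega$ is strictly increasing and $h\in\D_\I$. Given such a pair and a function $g\colon\omega\to\omega\cup\{\infty\}$, put
$$T(g)=\{k\in\omega:\ e(k)<g(h(k))\}.$$
The pair \emph{captures} a family $\F\subseteq\omega^\omega$ if $T(g)\in\I$ for all $g\in\F$. One should think of $e$ as a subsequence, of $2^{-h(k)}$ as $\eps_k$, and of $g$ as a modulus of convergence.

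If $k\in T(g)$ and $h(k)=n$, then $k\leq e(k)<g(n)$. So for $g,G\in\omega^\omega$ we have:
\begin{gather}
h\text{ is finite-to-one on }T(g);\label{one}\\
\text{if }G\circ h\leq e\text{ everywhere, then }h[T(g)]\subseteq\{n:\ g(n)>G(n)\}.\label{two}
\end{gather}

\begin{rem}
\label{rewrite}
$\kappa(\I)$ is the least size of a family $\F\subseteq\omega^\omega$ captured by no $\I$-pair. Indeed, the rule $e(k)\in B_{h(k)}$ identifies the data $B,(B_n)$ of Definition~\ref{kappa} with $\I$-pairs, and turns the set tested there into $\{k:\ e(k)\in A_{h(k)}\}$. This set grows with the $A_n$, so we may assume that $A_n=\{m:\ m<g(n)\}$ for some $g\in\omega^\omega$. It is then $T(g)$.
\end{rem}

If $f_m\to0$ pointwise on $X$, a \emph{modulus} at $x\in X$ is any $g_x\in\omega^\omega$ such that $|f_m(x)|<2^{-n}$ whenever $m\geq g_x(n)$.

\begin{prop}
\label{char}
Let $\I$ be an ideal.
\begin{itemize}
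\item[(a)] If $f_m\to 0$ pointwise on $X$ with moduli $g_x$, and an $\I$-pair $(e,h)$ captures $\{g_x:\ x\in X\}$, then $(f_{e(k)})$ $\I$QN-converges to $0$.
\item[(b)] If $\F\subseteq\omega^\omega$, taken with the discrete topology, is an $\I$wQN-space, then some $\I$-pair captures $\F$.
\end{itemize}
Consequently, $\nonwQN=\kappa(\I)$.
\end{prop}

\begin{proof}
{\bf (a):} Take $\eps_k=2^{-h(k)}$. Since $h\in\D_\I$, we have $\{k:\ \eps_k\geq\delta\}\in\I$ for $\delta>0$. Moreover, $\{k:\ |f_{e(k)}(x)|\geq\eps_k\}\subseteq T(g_x)\in\I$.

{\bf (b):} For $g\in\F$ let
$$f_m(g)=\sum_{n:\ m<g(n)}2^{-n}.$$
Then $f_m(g)\leq 2^{-N}$ once $m\geq\max_{n\leq N}g(n)$, so $f_m\to0$ pointwise. Let $(\eps_k)$ witness that a subsequence $(f_{e(k)})$ $\I$QN-converges to $0$. After a change on a set from $\I$, we may assume $\eps_k\leq1$. Define $h$ by $2^{-h(k)-1}<\eps_k\leq2^{-h(k)}$, so that $h\in\D_\I$. If $k\in T(g)$, then $2^{-h(k)}$ is a summand of $f_{e(k)}(g)$. Hence $T(g)\subseteq\{k:\ f_{e(k)}(g)\geq\eps_k\}\in\I$.

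By (a) and Remark~\ref{rewrite}, all spaces of size less than $\kappa(\I)$ are $\I$wQN-spaces. By (b), a family captured by no $\I$-pair gives a discrete, hence perfectly normal, space that is not one.
\end{proof}

\begin{lem}
\label{d-lem}
If $\I$ is a weak P-ideal, then no $\I$-pair captures a dominating family. Hence $\kappa(\I)\leq\dd$.
\end{lem}

\begin{proof}
Given $(e,h)$, take $C\notin\I$ on which $h$ is finite-to-one. A dominating family has a member $g$ such that, for almost all $n$, the value $g(n)$ exceeds the finitely many numbers $e(k)$ with $k\in C$ and $h(k)=n$. Then $C\setminus T(g)$ is finite, so $T(g)\notin\I$.
\end{proof}

\begin{lem}
\label{b-lem}
Suppose that $\I$ is contained in an $\Fs$ set $\cS\subseteq\mathcal P(\omega)$ disjoint from $\I^*$. Then every family of non-decreasing functions captured by an $\I$-pair is bounded. Hence $\kappa(\I)\leq\bb$.
\end{lem}

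\begin{proof}
Fix an $\I$-pair $(e,h)$. Regard $\omega\cup\{\infty\}$ as the one-point compactification of $\omega$. The non-decreasing functions form a closed, hence compact, subspace $K$ of $(\omega\cup\{\infty\})^\omega$. The map $T\colon K\to\mathcal P(\omega)$ is continuous, because each condition $e(k)<g(h(k))$ defines a clopen set. Therefore
$$L=\{g\in K:\ T(g)\in\cS\}$$
is a union of compact sets $L_0,L_1,\ldots$, and it includes every family of non-decreasing functions captured by $(e,h)$.

If $g\in K$ and $g(n)=\infty$, then $T(g)\supseteq\{k:\ h(k)\geq n\}\in\I^*$, so $g\notin L$. Thus the compact set $\{g(n):\ g\in L_0\cup\dots\cup L_n\}$ omits $\infty$, and so has an upper bound $G(n)\in\omega$. Clearly $g\leq^*G$ for all $g\in L$.
\end{proof}

\begin{thm}[{Kwela, \cite[Theorem 2.7]{Kwela}}]
\label{main}
Let $\I$ be an ideal.
\begin{itemize}
\item[(a)] If $\I$ is a weak P-ideal, then
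$$\bb\leq\nonQN\leq\nonwQN=\kappa(\I)\leq\dd.$$
\item[(b)] If $\I\leq_K\J$ for some $\Fs$ ideal $\J$, then
$$\nonQN=\nonwQN=\kappa(\I)=\bb.$$
\end{itemize}
\end{thm}

\begin{proof}
Let $|X|<\bb$ and let $f_m\to0$ pointwise on $X$. The moduli $g_x$ have a common $\leq^*$-bound $G$, which we may take strictly increasing with $G(0)=0$. Put
$$e(k)=k\quad\text{and}\quad h(k)=\max\{n:\ G(n)\leq k\}.$$
Then $h$ is finite-to-one and $G\circ h\leq e$, so each $T(g_x)$ is finite by \eqref{two}. By Proposition~\ref{char}(a), the whole sequence $(f_m)$ $\I$QN-converges to $0$. Since $\I$QN-spaces are $\I$wQN-spaces, Proposition~\ref{char} now gives
$$\bb\leq\nonQN\leq\nonwQN=\kappa(\I)$$
for every ideal $\I$. It remains to bound $\kappa(\I)$.

{\bf (a):} Apply Lemma~\ref{d-lem}.

{\bf (b):} Let $f$ witness $\I\leq_K\J$ and put $\cS=\{A\subseteq\omega:\ f^{-1}[A]\in\J\}$. This is a proper ideal containing $\I$, so it is disjoint from $\I^*$. It is $\Fs$ because $A\mapsto f^{-1}[A]$ is continuous. Apply Lemma~\ref{b-lem}.
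\end{proof}

\begin{rem}
The set $\cS$ in Lemma~\ref{b-lem} need not be an ideal. Laczkovich and Rec\l aw \cite{LR} proved that every Borel weak P-ideal is contained in an $\Fs$ set disjoint from its dual filter (see also \cite{DSR}). With their theorem, the same proof gives the conclusion of (b) for all Borel weak P-ideals; compare the extensions in \cite{FK} and \cite{Rep2}. We do not use this below.
\end{rem}

\section{Distinguishing $\I$wQN-spaces from wQN-spaces}

The next theorem is Kwela's partial answer to \cite[Problem 3.7]{BDS}. Its hypothesis $\bb<\bb_\J$ is consistent: Canjar \cite{Canjar} constructed in ZFC a maximal ideal $\J$ with $\bb_\J=\mathrm{cf}(\dd)$, and $\bb=\aleph_1<\aleph_2=\dd$ in the Cohen model.

\begin{thm}[{Kwela, \cite[Theorem 2.11 and Lemma 2.13]{Kwela}}]
\label{example}
For each ideal $\J$ there is a weak P-ideal $\I$ with $\nonwQN\geq\bb_\J$. If $\bb<\bb_\J$, then some $\I$wQN-space is not a wQN-space.
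\end{thm}

\begin{proof}
Fix $p\colon\omega\to\omega$ such that every column $P_n=p^{-1}[\{n\}]$ is infinite, and let
$$\I=\{A\subseteq\omega:\ p[A]\in\J\text{ and }A\cap P_n\text{ is finite for almost all }n\}.$$
This is an ideal, and $p\in\D_\I$.

{\bf $\I$ is a weak P-ideal:} Given $h\in\D_\I$, choose $k_n\in P_n$ so that $\min\{h(k_n),n\}$ is as large as possible. For a fixed $j$, the set $\{k:\ h(k)\leq j\}$ is in $\I$, so it includes $P_n$ for only finitely many $n$. For all other $n>j$ we have $h(k_n)>j$. Thus $h$ is finite-to-one on $C=\{k_n:\ n\in\omega\}$, and $C\notin\I$ because $p[C]=\omega$.

{\bf $\kappa(\I)\geq\bb_\J$:} A family $\F\subseteq\omega^\omega$ of size less than $\bb_\J$ has a $\leq_\J$-bound $G$. Take any strictly increasing $e\geq G\circ p$ and consider the $\I$-pair $(e,p)$. For $g\in\F$, the set $T(g)$ is finite in each column by \eqref{one}, and $p[T(g)]\in\J$ by \eqref{two}. So $(e,p)$ captures $\F$.

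By Proposition~\ref{char}, every space of size less than $\bb_\J$ is an $\I$wQN-space. Theorem~\ref{main}(b), applied to $\Fin$, provides a space of size $\bb$ that is not a wQN-space. If $\bb<\bb_\J$, this space is as required.
\end{proof}

A sequence $(U_k)$ of proper open subsets of $X$ is an open \emph{$\I$-$\gamma$-cover} if $\{k:\ x\notin U_k\}\in\I$ for each $x\in X$. The space $X$ satisfies $S_1(\Gamma,\I\text{-}\Gamma)$ if from any sequence of open $\Fin$-$\gamma$-covers one can select one set from each cover so as to form an $\I$-$\gamma$-cover. The ideal version of the Scheepers Conjecture equates this property with being an $\I$wQN-space. Its consistent failure for the ideal above can also be seen directly.

\begin{cor}[{Kwela, \cite[Corollary 2.14]{Kwela}}]
If $\bb<\bb_\J$ and $\I$ is the weak P-ideal constructed above, then some $\I$wQN-space does not satisfy $S_1(\Gamma,\I\text{-}\Gamma)$.
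\end{cor}

\begin{proof}
Let $X$ be an unbounded family of $\bb$ non-decreasing functions that contains all constant functions. With the discrete topology it is an $\I$wQN-space, since $|X|<\bb_\J$. For each $k$ the sets $\{g\in X:\ g(k)\leq j\}$, $j\in\omega$, form a $\Fin$-$\gamma$-cover. If $X$ satisfied $S_1(\Gamma,\I\text{-}\Gamma)$, the selection would give $G\in\omega^\omega$ with $g\leq_\I G$ for all $g\in X$.

Every member of $\I$ misses a column, so each $g\in X$ would satisfy $g\leq G$ on some $P_n$. By monotonicity, $g$ would lie everywhere below the function
$$G_n(i)=G(\min\{k\in P_n:\ k\geq i\}).$$
Then $i\mapsto\max_{n\leq i}G_n(i)$ would bound $X$, a contradiction.
\end{proof}

\end{document}
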